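# Normal Forms for Strictly Associative and Unital ∞-Categories by Removing Brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Finster, Rice and Vicary that reduction in the type theory $\mathsf{Catt}_{\mathsf{sua}}$ is strongly terminating and confluent, and decides definitional equality. When the arguments of a coherence are written as a word, insertion replaces one letter by another word. The laws of insertion can then be read off, and they show that a normalisation function respects the three generating equations. This replaces the analysis of critical pairs of the reduction relation. Every property of insertion that we use is proved here, including preservation of typing.

## 1 Introduction

*Background.* The type theory $\mathsf{Catt}$ describes weak globular ∞-categories [FM17]. Finster, Rice and Vicary [FRV24] made its associators and unitors strict by imposing three equations: disc removal, endo-coherence removal and insertion. Their main theorem is that a directed form of these equations is strongly terminating and confluent, and generates definitional equality. Equality and type checking in the resulting theory $\mathsf{Catt}_{\mathsf{sua}}$ are therefore decidable.

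The difficult part is confluence. Their argument has more than a dozen cases, and draws on more than a dozen lemmas about insertion whose proofs are given in Agda. It also needs a dimension-bounded equality, two versions of the inserted substitution, and a separate proof that reduction generates equality.

*Contribution.* We prove the same theorem, for the same equations and the same reduction relation (Theorem 12). There are two simplifications.

First, we write a labelled pasting diagram as a word, in which $*_k$ marks a gluing along a $k$-cell. Insertion removes a pair of brackets, provided that no dimension inside them is smaller than a subscript next to them. The three situations of [FRV24, Figure 1] become:

$$
\begin{aligned}
\text{(a)}\quad &(\phi *_1 \psi) *_1 \beta *_0 \gamma &&\leadsto\quad \phi *_1 \psi *_1 \beta *_0 \gamma\\
\text{(b)}\quad &(\phi) *_1 \beta *_0 \gamma &&\leadsto\quad \phi *_1 \beta *_0 \gamma\\
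\text{(c)}\quad &(\phi *_0 \psi) *_1 \beta *_0 \gamma &&\not\leadsto
\end{aligned}
$$

In (b) the bracket is the identity on a 1-cell $\phi$. Afterwards $\phi$ is redundant, being the source of $\beta$. We allow such letters to remain, so that insertion is always plain substitution of words.

Second, we do not join diverging reductions. We define a function that fixes normal terms, and check that it respects each equation. The only substantial check is Lemma 18. Confluence and agreement with definitional equality then follow together. The proof has not been machine-checked.

*Related Work.* The closest work is [FRV24] and its extended treatment in Rice's thesis [Ric24]. From [FRV24] we keep the induction on dimension, and the idea of inserting a degenerate coherence one identity at a time. Lemma 6, Theorem 9 and Corollary 10 have counterparts there, which we reprove. The guards of Section 2.3 extend a device used for supports in [FRVR22, FRV24]. The description of insertion by retained variables goes back to [FRV21].

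Our words are labelled tables of dimensions in the sense of [Mal10, Ara10], with non-strict inequalities. Proving uniqueness of normal forms by an invariant function is the method of normalisation by evaluation [BS91, BD96], and our function resembles the evaluator implemented in [Ric24]. The termination argument follows the usual pattern for path orderings [Buc95].

We use two outside facts. One is the description of pasting contexts by trees, recalled in Section 2.1. The other is that finite multisets over a well-founded order are well-founded under replacing an element by finitely many smaller ones [DM79].

## 2 The Type Theory Catt

### 2.1 Trees

The *suspension* $\Sigma X$ of a globular set $X$ has two 0-cells, its endpoints, with $X$ as the globular set of cells from the first to the second. The *wedge* $X\vee Y$ identifies the last endpoint of $X$ with the first endpoint of $Y$.

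A *tree* is a finite list $S=[S_1,\dots,S_r]$ of trees. We identify it with the globular set $\Sigma S_1\vee\dots\vee\Sigma S_r$, the empty list giving a point. The *discs* are $D^0=[\,]$ and $D^{n+1}=[D^n]$. Boundaries are given by

$$\partial_0S=D^0,\qquad \partial_{m+1}S=[\partial_mS_1,\dots,\partial_mS_r].$$

The inclusions $\delta_m^\pm:\partial_mS\to S$ select the endpoints when $m=0$, and $\delta^\pm_{m+1}=\bigvee_i\Sigma\delta^\pm_m$. With cells read as variables, these are exactly the pasting contexts of $\mathsf{Catt}$ and their boundaries [FM17, BMS24].

We write $\partial_m^\pm S$ for the images of the inclusions. The inclusions satisfy the globularity equations, and are identities for $m\ge\dim S$. For $m<\dim S$ the two images are distinct and have dimension $m$. By induction, any isomorphism between trees is an identity, so all our identifications of trees are canonical.

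### 2.2 Syntax and Typing

A type is $\star$ or $s\to_A t$. A term is a variable or a coherence $\mathsf{coh}(S:A)[\sigma]$. We call $A$ its *cell type*, and the components of $\sigma$ its *arguments*. Its free variables are those of its arguments.

A substitution $\sigma:\Delta\to\Gamma$ sends variables of $\Delta$ to terms over $\Gamma$. It acts on the right, as in $t\sigma$, $A\sigma$ and $\tau\sigma$, with $\mathsf{coh}(S:A)[\tau]\sigma\equiv\mathsf{coh}(S:A)[\tau\sigma]$. Here $\equiv$ is syntactic identity up to renaming. We write $\{A,t\}$ for the substitution from $D^{\dim A}$ that sends the top variable to $t$ and its type to $A$.

The dimension of a type is given by $\dim\star=0$ and $\dim(s\to_At)=\dim A+1$. A variable has the dimension of its declared type, and a coherence has that of its cell type. The *support* of an expression is the least set of variables that contains its free variables and is closed under taking the free variables of declared types.

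The typing rules are as follows. Ambient contexts will always be valid.

- A context is valid if each of its types is valid over the preceding variables. A variable of a valid context has its declared type.
- The type $\star$ is valid, and $s\to_At$ is valid if $A$ is valid and $s,t:A$.
- A substitution $\sigma$ from a valid context is valid if $y\sigma:B\sigma$ for each of its variables $y:B$.
- We have $\mathsf{coh}(S:A)[\sigma]:A\sigma$ if $S$ is a tree, $\sigma$ and $A\equiv s\to_Bt$ are valid, and for some natural number $m\ge\dim S-1$,

$$\operatorname{supp}s=\partial_m^-S,\qquad \operatorname{supp}t=\partial_m^+S. \tag{1}$$

The cases $m=\dim S-1$ and $m\geq\dim S$ are the two coherence rules of [FRV24].

*Standard Operations.* Define

$$\mathcal U^0_S=\star,\qquad \mathcal U_S^{m+1}=\mathcal T^m_{\partial_mS}\,\delta_m^-\to_{\mathcal U^m_S}\mathcal T^m_{\partial_mS}\,\delta_m^+,\qquad \mathcal C^n_S=\mathsf{coh}(S:\mathcal U^n_S)[\mathrm{id}],$$

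where $\mathcal T^n_S$ is the top variable if $S=D^n$, and is $\mathcal C^n_S$ otherwise.

Globularity gives $\mathcal U^m_{\partial_mS}\delta^\pm_m\equiv\mathcal U^m_S$. By induction on $n$, it follows that $\mathcal U^n_S$ is valid, and that for $n\ge\dim S$ the term $\mathcal T^n_S$ has type $\mathcal U^n_S$ and support $S$. The same holds for $\mathcal C_S^n$ if also $n\ge1$.

A term $\mathcal C^n_S\sigma$ is a *standard composite* if $n=\dim S$, a *unary composite* if $S=D^n$, and an *identity*, written $\mathbb 1\sigma$, if $S=D^{n-1}$.

Suspension acts recursively on syntax, replacing $\star$ by the arrow type between the new endpoints. The recursion for boundaries gives $\Sigma\mathcal U^n_S\equiv\mathcal U^{n+1}_{\Sigma S}$ and $\Sigma\mathcal C^n_S\equiv\mathcal C^{n+1}_{\Sigma S}$, again by induction on $n$.

### 2.3 Catt with Equality Rules

Let $\mathcal R$ be a set of pairs of terms in context, closed under substitution. *Definitional equality*, written $=$, is the least equivalence relation on terms that is a congruence for cell types and arguments, and contains each $(s,t)\in\mathcal R$ such that $s:A$ for some $A$. Types and substitutions are compared componentwise. Equality is defined together with typing, which gains the conversion rule: if $t:A$ and $A=B$, then $t:B$.

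In the *guarded* theory, a generator $(s,t)$ with $s:A$ may be used only if, in addition, $t:A$ and $\operatorname{supp}s=\operatorname{supp}t$. We work in the guarded theory until Proposition 11 shows that these guards are superfluous.

**Lemma 1.** *The following hold in the guarded theory.*

*(a) Equal terms have the same support. If $t:A$, then $\operatorname{supp}A\subseteq\operatorname{supp}t$ and $\dim t=\dim A$. For valid $\sigma$,*
$$\operatorname{supp}(t\sigma)=\textstyle\bigcup_{y\in\operatorname{supp}t}\operatorname{supp}(y\sigma).$$

*(b) Weakening and valid substitutions preserve typing and equality. If $\sigma=\tau$, then $t\sigma=t\tau$.*

*(c) Equal terms have the same types, and equality preserves validity of types and substitutions. The type of a valid term is valid, and is unique up to equality.*

*(d) If $\mathsf{coh}(S:A)[\sigma]$ is valid, then $\dim S\le\dim A$.*

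*Proof.* (a) The first two claims are inductions on derivations, with the guard covering the generators. If $z$ occurs in the type $B$ of $y$, then $\operatorname{supp}(z\sigma)\subseteq\operatorname{supp}(B\sigma)\subseteq\operatorname{supp}(y\sigma)$. This gives the formula.

(b) Induct on derivations. Guards are preserved by the induction hypothesis and the formula in (a). The last claim is an induction on $t$.

(c) A derivation of $t:A$ ends with the variable or coherence rule followed by conversions, which gives uniqueness. For the first sentence, induct on the derivation of the equality, proving both directions. For a generator, use the guard and uniqueness. For a congruence, (a) preserves condition (1), and (b) shows that the substituted types are equal. Validity of the type of a term now follows by weakening for variables, by substitution for coherences, and by the first sentence for conversions.

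(d) Induct on valid terms, proving also that no free variable has larger dimension than the term. By (1), the source of $A$ has a free variable of dimension at least $\dim S-1$. Hence $\dim A\ge\dim S$. The arguments therefore have dimension at most $\dim A$, and so do their free variables. ∎

### 2.4 Words

By Lemma 1, the valid terms over $\Gamma$, taken up to equality, form a globular set. Valid substitutions $S\to\Gamma$ from a tree, taken up to equality, are the globular maps into it. We write $d_m^-a$ and $d_m^+a$ for the $m$-dimensional source and target of $a$, with $d^\pm_ma=a$ when $m\ge\dim a$.

**Definition 2.** A *table* is a sequence $(n_0,k_1,n_1,\dots,k_r,n_r)$ of natural numbers with $k_i\le n_{i-1},n_i$. A *word* with this table is a formal expression

$$w=a_0*_{k_1}a_1*_{k_2}\cdots*_{k_r}a_r$$

whose *letters* $a_i$ are valid terms of dimension $n_i$ satisfying $d^+_{k_i}a_{i-1}=d^-_{k_i}a_i$. The $k_i$ are its *separators*, and $\dim w=\max_in_i$. Its *shape* is the globular set generated by cells of dimensions $n_i$ subject to these same equations. The generators form the *generic word* of the table.

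A word *presents* a map from its shape to terms up to equality. A letter is *redundant* if its dimension equals an adjacent separator, so that it is a face of its neighbour. By globularity, deleting it along with that separator changes neither the shape nor the map presented. A word without redundant letters is *reduced*.

To form the word $d_m^-w$, cut $w$ into *blocks* at the separators smaller than $m$. Keep those separators, and replace each block by $d^-_m$ of its first letter. To form $d_m^+w$, use $d^+_m$ of the last letter instead.

**Lemma 3.** *Every shape is a tree. Each tree has a unique reduced table, which lists the heights of its leaves and the heights at which consecutive leaves meet. If $w$ presents $\sigma$, then $d^\pm_mw$ presents $\delta^\pm_m\sigma$.*

*Proof.* Adding 1 to every entry of a table suspends its shape. Joining two tables by the separator 0 forms the wedge. If we cut a table at its separators 0, each piece is either $(0)$ or a suspension. The first claim follows by induction on the largest entry.

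In a reduced table other than $(0)$, every piece is the suspension of a reduced table. So reduced tables obey the same recursion as trees, which gives the second claim.

For $m=0$ there is a single block, and $d_0^\pm$ selects an endpoint. For $m>0$, both $d_m^\pm$ and $\delta_m^\pm$ act piece by piece, fix the piece $(0)$, and act on a suspension as the suspended operation for $m-1$. The last claim follows by induction on $m$. ∎

In particular, a valid $\sigma:S\to\Gamma$ is presented by its *reduced word*, whose letters are its values at the leaves.

If $w$ presents $\sigma:S\to\Gamma$ and $n\ge\dim w$, we define the *bracket* $\langle w\rangle_n=\mathcal T^n_S\sigma$, up to equality. Brackets commute with substitution, and $\langle a\rangle_{\dim a}=a$. By Lemma 3, the source and target of $\mathcal U^{m+1}_S\sigma$ are $\langle d_m^\pm w\rangle_m$, for every $m$. Hence

$$d_m^\pm\langle w\rangle_n=\langle d^\pm_mw\rangle_{\min(m,n)}. \tag{2}$$

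**Example 4.** Let $w=\alpha*_1\beta*_0g$, where $\alpha,\beta$ are 2-cells and $g$ is a 1-cell. Then $\langle w\rangle_2$ is a vertical composite whiskered by $g$. Its source is $\langle d_1^-\alpha*_0g\rangle_1$, and its target is $\langle d_1^+\beta*_0g\rangle_1$.

## 3 Insertion

We recall the construction of [FRV24], identify it with substitution of words, and deduce its properties.

### 3.1 The Insertion Construction

A *branch* $P$ of $S$ is a non-empty path from the root to a subtree that is a disc. It determines a leaf $x$, of dimension $p\ge1$. Its *branch height* $\mathsf{bh}(P)$ is its length minus one. The *trunk height* $\mathsf{th}(T)$ is the largest $b$ such that $T$ is a $b$-fold suspension.

**Definition 5.** Suppose that $\mathsf{bh}(P)\le\mathsf{th}(T)$ and $\dim T\le p$. We define a tree $S'$ and substitutions $\iota:T\to S'$ and $\kappa:S\to S'$. Write $S=L\vee\Sigma S_i\vee R$, where $P$ begins by entering $S_i$.

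- If $P$ has length one, then $\Sigma S_i=D^p$. Put $S'=L\vee T\vee R$ and $\kappa=\mathrm{id}\vee\{\mathcal U^p_T,\mathcal C^p_T\}\vee\mathrm{id}$, and let $\iota$ be the inclusion.
- Otherwise $T=\Sigma T_1$. Inserting $T_1$ into $S_i$ along the rest of $P$ gives $S_i'$, $\iota_1$ and $\kappa_1$. Put $S'=L\vee\Sigma S_i'\vee R$ and $\kappa=\mathrm{id}\vee\Sigma\kappa_1\vee\mathrm{id}$, and let $\iota$ be $\Sigma\iota_1$ followed by the inclusion.

Call the variables of $S$ outside the disc $\operatorname{supp}x$ *retained*. The construction has the following direct description.

- The variables of $S'$ are those of $T$ together with the retained ones.
- The substitution $\kappa$ is $\{\mathcal U^p_T,\mathcal C^p_T\}\iota$ on the disc, and fixes the retained variables.
- A retained variable of type $B$ in $S$ has type $B\kappa$ in $S'$.

This holds in the first clause because $L$ and $R$ meet the disc only in its endpoints, which $\kappa$ sends to those of $T$. It is preserved by the suspension and wedge in the second clause.

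Given $\sigma:S\to\Gamma$ and $\tau:T\to\Gamma$, the *inserted substitution* $\sigma\ll\tau:S'\to\Gamma$ is $\tau$ on $T$, and is $\sigma$ on the retained variables.

From now on $\mathcal R$ consists of disc removal, endo-coherence removal and insertion:

$$
\begin{aligned}
&\text{(D)}& \mathcal C^n_{D^n}\{A,s\}&=s,\\
&\text{(E)}& \mathsf{coh}(S:s\to_As)[\sigma]&=\mathbb 1\{A\sigma,s\sigma\},\\
&\text{(I)}& \mathsf{coh}(S:A)[\sigma]&=\mathsf{coh}(S':A\kappa)[\sigma\ll\tau]\qquad\text{if }x\sigma\equiv\mathcal C^p_T\tau .
\end{aligned}
$$

These are closed under substitution. The guard of (D) always holds, by Lemma 1(a). Thus $\mathcal C^n_S=\mathcal T^n_S$ whenever the former is valid.

**Lemma 6.** *The substitution $\kappa$ is valid and has support $S'$. If $\sigma,\tau$ are valid and $x\sigma=\mathcal C^p_T\tau$, then $\rho\equiv\sigma\ll\tau$ is valid and $\kappa\rho=\sigma$.*

*Proof.* The first sentence is immediate from the direct description. The equation $\kappa\rho=\sigma$ holds on retained variables by definition, on $x$ by hypothesis, and on the faces of $x$ by uniqueness of types. On $T$, the substitution $\rho$ is the valid $\tau$. For a retained variable $y:B$, the term $y\rho\equiv y\sigma$ has type $B\sigma=B\kappa\rho$, as required. ∎

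### 3.2 Properties of Insertion

By a letter of a word we always mean a particular occurrence. Its *level* $\ell(a)$ is the largest separator adjacent to it, or 0 if there is none.

**Definition 7.** Let $a$ be a letter of $w$ of dimension $p$. A word $v$ *fits* at $a$ if all entries of its table lie in the interval $[\ell(a),p]$, and $a=\langle v\rangle_p$. The *splice* $w[v]$ is obtained by writing $v$ in place of $a$.

For $m\le\ell(a)$ the word $v$ is a single block, so (2) gives

$$d_m^-\langle v\rangle_p=d_m^-(\text{first letter of }v),\qquad d_m^+\langle v\rangle_p=d_m^+(\text{last letter of }v). \tag{3}$$

Hence $w[v]$ is a word. Let $S$ and $S'$ be the shapes of $w$ and $w[v]$. In the generic word of the table of $w[v]$, replace the factor corresponding to $v$ by its $p$-dimensional bracket. By (3) the result is again a word, and it presents a substitution $\kappa_v:S\to S'$.

**Lemma 8.** *Splicing is related to insertion as follows.*

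*(a) Deleting a redundant letter of $v$, or a redundant letter of $w$ other than $a$, preserves fitting. Up to equality, it changes neither $\kappa_v$ nor the substitution presented by $w[v]$.*

*(b) If $v$ fits at $a$, and $a$ is redundant or $p=0$, then $v$ has shape $D^p$.*

*(c) Let $w,v$ be the reduced words of $\sigma:S\to\Gamma$ and $\tau:T\to\Gamma$. Let $a=\langle v\rangle_p$ be the letter of $w$ at a leaf $x$ of dimension $p\geq 1$. Then $v$ fits at $a$ exactly when $T$ can be inserted along some branch to $x$. For every such branch, $\kappa=\kappa_v$ and $w[v]$ presents $\sigma\ll\tau$.*

*Proof.* (a) A deletion cannot raise the level of $a$, or add an entry to the table of $v$. The same deletion can be made in $w[v]$ and in the word defining $\kappa_v$.

(b) In both cases $\ell(a)=p$, so all entries of the table of $v$ are $p$.

(c) By Lemma 3, the branches to $x$ have branch heights $\ell(a),\dots,p-1$, and $\mathsf{th}(T)$ is the least entry of the table of $v$. This gives the first claim. Wedge and suspension act on tables by joining and by adding 1. So Definition 5 replaces the entry for $x$ in the table of $w$ by the table of $v$. The substitutions $\kappa$ and $\sigma\ll\tau$ are valid by Lemma 6, and have the required letters by the direct description. ∎

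**Theorem 9.** *Let $v$ fit at a letter $a$ of $w$. Then:*

*(a) $\mathcal U_S^n\kappa_v=\mathcal U^n_{S'}$ for all $n$;*

*(b) $\langle w\rangle_n=\langle w[v]\rangle_n$ for all $n\ge\dim w$.*

*Proof.* We induct on $n$, for all words at once. Since brackets commute with substitution, we may assume that $w[v]$ is generic and that $w$ presents $\kappa_v$.

For (a), we must show that $\langle d^\pm_mw\rangle_m=\langle d_m^\pm(w[v])\rangle_m$ for each $m<n$.

If $m\le\ell(a)$, then $v$ lies within one block, and the two boundary words agree letter by letter, by (3).

If $m>\ell(a)$, then $a$ is a block on its own, and so

$$d_m^\pm(w[v])=(d_m^\pm w)[d_m^\pm v].$$

The entries of the table of $d^\pm_mv$ lie in $[\ell(a),\min(m,p)]$. By (2) this word fits at $d_m^\pm a$, and we apply (b) for $m$.

For (b), suppose first that $v$ has shape $D^p$. Then it reduces to a single letter equal to $a$, and there is nothing to prove. Otherwise Lemma 8 lets us assume that the splice is an insertion. Since $x\kappa\equiv\mathcal C^p_T\iota$ and $\kappa\ll\iota\equiv\mathrm{id}$, there is an instance of (I) with sides

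$$\mathcal C^n_S\kappa\qquad\text{and}\qquad\mathsf{coh}(S':\mathcal U^n_S\kappa)[\mathrm{id}].$$

By (a) and congruence, the second term equals $\mathcal C^n_{S'}$. Both terms therefore have type $\mathcal U^n_{S'}$ and support $S'$, so the guard holds. We conclude that $\mathcal C^n_S\kappa=\mathcal C^n_{S'}$. ∎

**Corollary 10.** *Let $v$ fit at a letter $a$ of $w$.*

*(a) If $u$ fits at another letter of $w$, then $w[v][u]\equiv w[u][v]$, and the two composites $\kappa_v\kappa_u$ and $\kappa_u\kappa_v$ are equal.*

*(b) If $u$ fits in $w[v]$ at a letter $b$ of $v$, then $v[u]$ fits at $a$. Moreover $w[v][u]\equiv w[v[u]]$ and $\kappa_v\kappa_u=\kappa_{v[u]}$.*

*Proof.* (a) Both composites are presented by the generic word with the same two factors bracketed.

(b) The level of $b$ in $w[v]$ is $\ell(a)$ if $v$ has one letter, and is the level of $b$ in $v$ otherwise. In either case $u$ fits in $v$, and the entries of the table of $v[u]$ lie in $[\ell(a),p]$. Theorem 9(b) gives $\langle v\rangle_p=\langle v[u]\rangle_p$, so $v[u]$ fits. The generic instance of this equation says that $\kappa_v\kappa_u$ and $\kappa_{v[u]}$ agree at the position of $a$. They also agree at every other letter. ∎

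### 3.3 The Type Theory $\mathsf{Catt}_{\mathsf{sua}}$

The theory $\mathsf{Catt}_{\mathsf{sua}}$ is generated by (D), (E) and (I) without guards.

**Proposition 11.** *The guarded theory and $\mathsf{Catt}_{\mathsf{sua}}$ derive the same judgments.*

*Proof.* By induction on derivations, it suffices to show within the guarded theory that every generator with valid left side satisfies its guard. We have seen this for (D).

In (E), both sides have type $(s\to_As)\sigma$. Condition (1) gives $\partial_m^-S=\partial^+_mS$, so $s$ has support $S$. By Lemma 1(a), both sides have support $\operatorname{supp}\sigma$.

In (I), let $A\equiv s\to_Bt$ satisfy (1) for $m$. Then $s$ has the same support as the source of $\mathcal U^{m+1}_S$. By Lemma 1(a) and Theorem 9(a), the term $s\kappa$ has the same support as the source of $\mathcal U^{m+1}_{S'}$, namely $\partial_m^-S'$. Likewise $t\kappa$ has support $\partial_m^+S'$. As $\dim S'\le\dim S$, the type $A\kappa$ satisfies (1).

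Put $\rho\equiv\sigma\ll\tau$. By Lemma 6, the right side of (I) has type $A\kappa\rho=A\sigma$, and has support $\operatorname{supp}\rho=\operatorname{supp}(\kappa\rho)=\operatorname{supp}\sigma$. ∎

All the preceding results therefore hold in $\mathsf{Catt}_{\mathsf{sua}}$.

## 4 A Decision Procedure for $\mathsf{Catt}_{\mathsf{sua}}$

The reduction relation $\leadsto$ of [FRV24] applies (D), (E) and (I) from left to right anywhere in a term, including inside cell types. There are two restrictions.

- Rule (E) is not applied to an identity.
- Rule (I) is not applied to an identity or a unary composite, and the inserted argument must be an identity or a standard composite.

An expression with no reduct is *normal*. All terms in this section are valid. Their subterms are then valid, so each reduction step is a definitional equality, and preserves types by Lemma 1(c).

**Theorem 12** (Finster, Rice and Vicary). *On valid terms, reduction is strongly terminating and confluent, and the equivalence relation it generates is definitional equality. Equality and type checking in $\mathsf{Catt}_{\mathsf{sua}}$ are decidable.*

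We deduce this from Propositions 13 and 14.

### 4.1 Termination

**Proposition 13.** *Every valid term is strongly terminating.*

*Proof.* Induct on the dimension $n$. By hypothesis, types of dimension at most $n$ terminate. So do identities of dimension $n$, since they reduce only in their arguments, which have smaller dimension. By Lemma 1(d) and induction on terms, it suffices to treat an $n$-dimensional coherence whose arguments terminate.

The *rank* of a terminating expression is the length of its longest reduction paired with its size, ordered lexicographically. Rank falls on passing to a reduct or to an argument. We induct on the multiset of ranks of the arguments, and then on the rank of the cell type, and show that every reduct terminates.

Reducing an argument lowers the multiset. So does (I), which replaces one argument by its own arguments and discards some others. Reducing the cell type keeps the multiset and lowers the second component. Finally, (D) yields an argument, and (E) yields an identity. ∎

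### 4.2 Confluence

**Proposition 14.** *If $s=t$ and both terms are normal, then $s\equiv t$.*

We prepare for the proof with three lemmas.

**Lemma 15.** *For $1\le p\le\dim T$, the type $\mathcal U^p_T$ is normal, and its source and target are not equal.*

*Proof.* The source and target have different supports. Each term of the type is either a variable, or a standard composite of dimension less than $p$ over a tree that is not a disc, with variables as arguments. By induction on $p$, no reduction applies to such a composite. ∎

Fix $n$, and assume inductively:

> **(H)** Proposition 14 holds in all contexts for terms of dimension less than $n$.

By termination, every term of dimension less than $n$ then equals exactly one normal term. The same holds for types of dimension at most $n$. Also, *equal normal identities of dimension at most $n$ are identical*, because their arguments have smaller dimension and are determined up to equality by their common type.

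Call a word *normal* if its letters are normal of dimension at most $n$, and its separators are less than $n$. Such a word determines a normal substitution. The $n$-dimensional components are its $n$-dimensional letters, and the other components are fixed by (H). Deleting redundant letters does not change this substitution.

Call a coherence of dimension at most $n$ *prepared* if its cell type and arguments are normal. We write $(A\mid w)$ for the prepared coherence whose cell type equals $A$ and whose substitution is determined by the normal word $w$. In $(\mathcal U^p\mid w)$, the standard type is taken over the shape of $w$.

If $h\equiv(A\mid w)$ and a normal word $v$ fits in $w$, put

$$h[v]\equiv(A\kappa_v\mid w[v]).$$

This term is valid and equal to $h$. Indeed, by Lemma 8 it arises by replacing an argument with an equal one, applying (I) if $v$ does not have shape $D^p$, and replacing components with equal normal ones. In the situations of Corollary 10 and Theorem 9(a), we obtain syntactic identities:

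$$h[v][u]\equiv h[u][v],\qquad h[v][u]\equiv h[v[u]],\qquad (\mathcal U^p\mid v)[u]\equiv(\mathcal U^p\mid v[u]). \tag{4}$$

Write $h\Rightarrow h[v]$ if $v$ fits at a non-redundant letter that is syntactically an identity or standard composite $\mathcal C^p_T\tau$, and $v$ is the reduced word of $\tau$. By Lemma 8, we may always compute such a step on the reduced word of $h$. The steps are exactly the insertions of an identity or standard composite at the head of $h$, followed by normalisation of the cell type. There is no restriction on $h$ itself. We call $h$ *flat* if it admits no step.

Each step decreases the size of the substitution. Two steps at the same letter coincide. Two steps at different letters commute by (4), since splicing changes neither the other letters nor their adjacent separators. By induction on size, every prepared $h$ therefore has a unique flat reduct $h^\flat$.

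**Definition 16.** For prepared $h$, define $F(h)$ as follows.

- If the cell type of $h^\flat$ has equal source and target, $F(h)$ is the normal identity equal to $h^\flat$. It is obtained by applying (E) and normalising the arguments.
- If $h^\flat$ is a unary composite, $F(h)$ is its top argument.
- Otherwise $F(h)\equiv h^\flat$.

The first two cases are disjoint by Lemma 15. In every case $F(h)$ is normal and equal to $h$. Moreover, $h\Rightarrow h'$ implies $F(h)\equiv F(h')$.

**Lemma 17.** *Let $h$ be prepared.*

*(a) If its cell type has equal source and target, then $F(h)$ is an identity.*

*(b) If $h$ is normal, then $F(h)\equiv h$.*

*(c) If $h$ is a unary composite with top argument $a$, then $F(h)\equiv a$.*

*Proof.* (a) The hypothesis passes from $A$ to $A\kappa_v$, and hence to $h^\flat$.

(b) If $h$ is an identity, then by (a) the terms $F(h)$ and $h$ are equal normal identities. Otherwise $h$ is not a unary composite, and by (H) the source and target of its cell type are not equal. Since no insertion reduces $h$, it is flat, and the last case of the definition applies.

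(c) This is immediate if $h$ is flat. Otherwise $a\equiv(\mathcal U^p\mid v)$ for some $v$ with $h\Rightarrow h[v]$. By the last identity in (4), $h[v]\equiv a$. Now apply (b) to $a$. ∎

The next lemma shows that $F$ respects an insertion even when the inserted argument has already been normalised.

**Lemma 18.** *Let $h\equiv(A\mid w)$, and let a normal word $v$ fit at a letter $a$ of $w$ of dimension $p$. If $p\ge1$, assume that $a\equiv F(\mathcal U^p\mid v)$. Then $F(h)\equiv F(h[v])$.*

By (H), the assumption on $a$ is automatic when $p<n$.

*Proof.* Let $\tau:T\to\Gamma$ be the normal substitution determined by $v$. We induct on $p$, and then on the size of $\tau$. By Lemma 8(a), we may take $v$ to be reduced.

If $T=D^p$, then $v$ is a single letter. This letter is identical to $a$, by Lemma 17(c), or by (H) when $p=0$. So $h[v]\equiv h$.

Now let $T\ne D^p$. By Lemma 8(b), $p\ge1$ and $a$ is not redundant. Put $g\equiv(\mathcal U^p\mid v)$, so that $a\equiv F(g)$. Three cases remain.

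*Case $\dim T<p$.* The source and target of $\mathcal U^p_T$ are both $\mathcal T^{p-1}_T$. By Lemma 17(a), $a$ is the identity on a normal term $b$, and $b=\langle v\rangle_{p-1}$. Since $\ell(a)\le\dim T\le p-1$, the one-letter word $b$ fits at $a$, and $v$ fits at $b$ in $w[b]$. Thus $h\Rightarrow h[b]$. The induction hypothesis for $p-1$ and (4) give

$$F(h)\equiv F(h[b])\equiv F(h[b][v])\equiv F(h[v]).$$

*Case $\dim T=p$ and $g$ is flat.* By Lemma 15, $a\equiv F(g)\equiv g\equiv\mathcal C^p_T\tau$. Hence $h\Rightarrow h[v]$.

*Case $\dim T=p$ and $g\Rightarrow g[u]$.* Since $T\neq D^p$, the word $v$ has at least two letters. Its letters therefore have the same levels in $w[v]$ as in $v$, and so

$$h[v]\Rightarrow h[v][u]\equiv h[v[u]].$$

By (4) we also have $a\equiv F(g[u])\equiv F(\mathcal U^p\mid v[u])$. The word $v[u]$ fits at $a$, and determines a smaller substitution than $v$. The induction hypothesis gives $F(h)\equiv F(h[v[u]])\equiv F(h[v])$. ∎

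*Proof of Proposition 14.* Assume (H). On terms of dimension at most $n$, define $N$ by structural recursion:

$$N(y)\equiv y,\qquad N(\mathsf{coh}(S:A)[\sigma])\equiv F(A\mid Nw).$$

Here $w$ is the reduced word of $\sigma$, and $N$ is applied to each of its letters. These have dimension at most $n$ by Lemma 1(d). Simultaneously we see that $N(t)$ is normal and equal to $t$, so that $Nw$ is a normal word. By Lemma 17(b), $N$ fixes normal terms.

It remains to show that $s=t$ implies $N(s)\equiv N(t)$. Induct on the derivation. By Lemma 1, intermediate terms in a use of transitivity are valid and have the same dimension, so the equivalence rules are immediate. Congruence is respected because $(A\mid Nw)$ depends only on $Nw$ and the equality class of $A$. This leaves the generators.

- For (D), apply Lemma 17(c).
- For (E), Lemma 17(a) shows that $N$ sends both sides to normal identities. These are equal, and hence identical.
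- For (I), let $w$ and $v$ be the reduced words of $\sigma$ and $\tau$, and put $h\equiv(A\mid Nw)$. The left side is sent to $F(h)$. By Lemma 8(c), $\kappa=\kappa_v$, and the reduced word of $\sigma\ll\tau$ is $w[v]$ with redundant letters deleted. So the right side is sent to $F(h[Nv])$. The letter of $Nw$ at $x$ is $N(\mathcal C^p_T\tau)\equiv F(\mathcal U^p\mid Nv)$, and Lemma 18 applies.

Equal normal terms of dimension $n$ therefore satisfy $s\equiv N(s)\equiv N(t)\equiv t$. This completes the induction on $n$. ∎

*Proof of Theorem 12.* Strong termination is Proposition 13. Every term thus reduces to a normal term equal to it. By Proposition 14, two terms are equal exactly when they reduce to the same normal term. In particular, reduction generates equality. Any two reducts of one term are equal, so they have a common reduct, which is confluence.

The one-step reducts of a term can be listed effectively. Normal forms are therefore computable, and equality of valid terms and types is decidable.

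Type checking proceeds by recursion on syntax, reading contexts and substitutions from left to right. For a coherence, we check that its context is a tree, check its cell type and substitution, and test (1) for $m=\dim S-1$ and $m=\dim S$. By uniqueness of types, each remaining obligation compares an inferred type with an expected type. Both are already known to be valid, so we compare their normal forms. ∎
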